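\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\Vp{V_{\rm per}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}

\title{The supercell method for Schr\"odinger operators with local defects:\\ exact range of validity and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planewave supercell approximation of $H=-\Delta+\Vp+W$, where $\Vp$ is periodic and $W$ vanishes at infinity. The potentials may be any real distributions whose quadratic forms are bounded below and closable. We prove that the limit points of the supercell spectra form exactly the set $\sigma(H)\cup[\Sigma,\infty)$, where $\Sigma$ is the lowest energy at which states can collapse in a bounded region. This threshold is infinite for the usual potentials, but for $d\ge3$ the method fails for a compactly supported defect lying in $L^p$ for all $p<d/2$. Below $\Sigma$, we estimate the error on all gap eigenvalues at once, with multiplicities and up to the band edges. For a supercell of size $L$, the finite-size error is of order $L^{-2}$ plus the tail of $W$, and it becomes exponentially small away from the edges. The bands are filled at rate $L^{-1}$. Examples show that these rates are optimal.
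\end{abstract}

\section{Introduction}

A perfect crystal is commonly described by a Schr\"odinger operator $H^0=-\Delta+\Vp$ on $L^2(\R^d)$, with $\Vp$ periodic with respect to a lattice $\cR$. A local defect adds a potential $W$ which vanishes at infinity:
$$H=-\Delta+\Vp+W .$$
The spectrum of $H^0$ is made of bands. The defect may create eigenvalues in the gaps between them, and these may accumulate at the band edges. Variational approximations of such eigenvalues are exposed to spectral pollution: computed eigenvalues may converge to points outside $\sigma(H)$ \cite{BL,LSh,LS}. The usual remedy is the supercell method. One restricts $H$ to a box of $L^d$ cells with periodic boundary conditions, and discretizes it with planewaves of momentum at most of order $N/L$. This gives a matrix $H_{L,N}$.

Canc\`es, Ehrlacher and Maday \cite[Theorem 3.1]{CEM1} showed that
\begin{equation}\label{conv}
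\lim_{L\to\infty,\ N/L\to\infty}\sigma(H_{L,N})=\sigma(H)
\end{equation}
when $W$ is bounded and $\Vp$ lies in a space $\mathcal M_{\rm per}$ of multipliers from $H^1$ to $L^2$. Soussi \cite{So} had treated compactly supported defects in dimension two, without discretization. In \cite{CEM2}, the authors of \cite{CEM1} obtained error estimates for a fixed isolated eigenvalue, which are exponential in $L$ and cover numerical integration. Their constants depend on the eigenvalue, so they give no rate in (\ref{conv}). Tight binding models are treated in \cite{OT}. We address two questions left open by these works: for which potentials does (\ref{conv}) hold, and at what speed?

In Section~\ref{s:main}, we state a necessary and sufficient condition for (\ref{conv}), with no regularity assumption, and error estimates which are uniform up to the band edges. Section~\ref{s:loc} contains the localization tools. We prove the error estimates in Section~\ref{s:rates}. In Section~\ref{s:poll}, we identify all spurious eigenvalues and exhibit a defect for which the method fails. Section~\ref{s:opt} shows that the rates are optimal.

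\section{Supercell method}\label{s:main}

Let $d\ge1$, let $\Gamma$ be the Wigner--Seitz cell of $\cR$, and let $\cR^*$ be the dual lattice. We write $B_r=B(0,r)$, and $\|\cdot\|$ for the $L^2$ norm. We fix $\zeta\in C^\infty_c(B_{7/6})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and set $\zeta_r=\zeta(\cdot/r)$. Let $\Vp$ and $W$ be real distributions, with $\Vp$ periodic. For $u,v\in C_c^\infty(\R^d)$, put
$$a^0(u,v)=\int\nabla\bar u\cdot\nabla v+\langle\Vp,\bar uv\rangle,\qquad a(u,v)=a^0(u,v)+\langle W,\bar uv\rangle,$$
and $a(u)=a(u,u)$. Our first assumption serves to define the operators.
\begin{description}
\item[(H1)] The forms $a^0$ and $a$ are bounded below and closable.
\end{description}
We denote by $H^0$ and $H$ the self-adjoint operators associated with their closures. Adding a constant to $\Vp$, we assume that $H^0,H\ge2$, except in the examples. The second assumption says that the defect is local.
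\begin{description}
\item[(H2)] $\tau(r):=\sup\big\{|\langle W,|u|^2\rangle|\ :\ u\in C_c^\infty(\R^d\setminus\overline{B_r}),\ a^0(u)=1\big\}\to0$ as $r\to\infty$.
\end{description}

For an integer $L\ge1$, let $\T_L=\R^d/L\cR$, and let $8\ell$ be the inradius of $L\Gamma$. Thus $\ell$ is proportional to $L$. The supercell defect $W_L$ is a real distribution on $\T_L$ equal to $W$ on $B_{6\ell}$. Let $a^0_L$ and $a_L$ be the forms on $C^\infty(\T_L)$ with potentials $\Vp$ and $\Vp+W_L$. Let $\tau_L$ be the smallest number $\ge\tau(\ell)$ such that $|\langle W_L,|u|^2\rangle|\le\tau_La_L^0(u)$ for all $u\in C_c^\infty(\T_L\setminus\overline{B_\ell})$. We require
\begin{description}
\item[(H3)] $\tau_L\to0$ as $L\to\infty$.
\end{description}
This can always be arranged: the periodization of $\zeta_{6\ell}^2W$ gives $\tau_L\le C\tau(\ell)$, by (\ref{mult}) below. If $W$ is a function tending to zero at infinity, the periodic extension of $W|_{L\Gamma}$ used in \cite{CEM1} gives $\tau_L\le\|W\|_{L^\infty(|x|>\ell)}$.

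For large $L$, the forms $a_L^0$ and $a_L$ define operators $H_L^0$ and $H_L$ (Lemma~\ref{l:def}). With $k_0=\min_{G\in\cR^*\setminus\{0\}}|G|$ and $N$ an integer, we set
$$X_{L,N}=\operatorname{Span}\{e^{ik\cdot x}\ :\ k\in L^{-1}\cR^*,\ |k|\le k_0N/L\}.$$
The matrix $H_{L,N}$ is the operator on $X_{L,N}$ associated with $a_L$. Limits in $(L,N)$ are always taken as $L\to\infty$ and $N/L\to\infty$. The sets $\liminf\sigma(H_{L,N})$ and $\limsup\sigma(H_{L,N})$ consist of the $\lambda$ for which $\dist(\lambda,\sigma(H_{L,N}))$ tends to zero along every such sequence, respectively along some such sequence.

The behavior of the method is governed by the threshold
$$\Sigma=\inf\Big\{\liminf_{n\to\infty}a(u_n)\ :\ r>0,\ u_n\in C_c^\infty(B_r),\ \|u_n\|=1,\ u_n\rightharpoonup0\text{ in }L^2\Big\}\in[2,\infty].$$

\begin{theorem}\label{t:exact}
Under (H1)--(H3),
$$\sigma(H)\subset\liminf\sigma(H_{L,N})\qquad\text{and}\qquad\limsup\sigma(H_{L,N})=\sigma(H)\cup[\Sigma,\infty).$$
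Hence (\ref{conv}) holds if and only if $[\Sigma,\infty)\subset\sigma(H)$. In particular it holds if $\Sigma=\infty$.
\end{theorem}

Suppose that each of $\Vp$ and $\Vp+W$ is the sum of a nonnegative $L^1_{\rm loc}$ function and of a distribution which is form-bounded by $-\Delta$ with relative bound less than one. Then (H1) holds, and $\Sigma=\infty$ by Rellich's theorem. This covers the setting of \cite{CEM1}, as well as Coulomb defects, surface delta potentials and, for $d\ge3$, subcritical inverse square singularities and local singularities of class $L^{d/2}$. The exponent $d/2$ cannot be lowered (Proposition~\ref{p:fail}). Arbitrary Galerkin spaces are known to pollute gaps lying above essential spectrum \cite{LSh}. Theorem~\ref{t:exact} shows that the standard planewave spaces do so at every energy above $\Sigma$, and nowhere else.

We turn to the rates. Fix $E<E_*<\Sigma$. The discretization enters through
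$$\eps_{L,N}=\sup\Big\{\inf_{v\in X_{L,N}}a_L(u-v)\ :\ u\in\operatorname{Ran}1_{\le E_*}(H_L),\ a_L(u)\le1\Big\}.$$
Let $(\alpha,\beta)$ be a bounded interval with $\beta\le E_*$ which does not meet $\sigma(H^0)$, and let $\gamma\in(\alpha,\beta)\setminus\sigma(H)$. We shall see that each of $A=H,H_L,H_{L,N}$ has only discrete spectrum in $(\alpha,\beta)$. Let $\lambda^+_j(A)$ be its $j$-th eigenvalue in $[\gamma,\beta)$, counted upwards with multiplicity, and put $\lambda_j^+(A)=\beta$ if there are fewer than $j$. Define $\lambda_j^-(A)$ likewise in $(\alpha,\gamma)$, counting downwards. The distances to the edges are $\delta_j^+=\beta-\lambda_j^+(H)$ and $\delta_j^-=\lambda_j^-(H)-\alpha$.

\begin{theorem}\label{t:rates}
Assume (H1)--(H3). Then $\eps_{L,N}\to0$, and there are $C,c>0$ such that the following holds when $L$ and $N/L$ are large enough.
\begin{enumerate}
\item[(i)] Every $\lambda\in\sigma(H_{L,N})$ with $\lambda\le E$ satisfies $\dist(\lambda,\sigma(H))\le C(L^{-2}+\tau_L+\eps_{L,N})$.
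\item[(ii)] Every $\lambda\in\sigma(H)$ with $\lambda\le E$ satisfies $\dist(\lambda,\sigma(H_{L,N}))\le C(L^{-1}+\tau_L+\eps_{L,N})$.
\item[(iii)] For all $j\ge1$,
\begin{align*}
|\lambda_j^\pm(H_{L,N})-\lambda_j^\pm(H)|&\le C\big(L^{-2}+\tau_L+\eps_{L,N}\big),\\
|\lambda_j^\pm(H_{L,N})-\lambda_j^\pm(H)|&\le C\Big(L^{-2}e^{-cL\sqrt{\delta_j^\pm}}+\eps_{L,N}\Big)\qquad\text{if }\delta_j^\pm\ge C\tau_L.
\end{align*}
\end{enumerate}
In the setting of \cite{CEM1}, $E$ is arbitrary and $\eps_{L,N}\le C(L/N)^2$.
\end{theorem}

The constants do not depend on $j$, even when infinitely many eigenvalues accumulate at an edge. In (iii) they depend only on $d,\cR,\alpha,\beta,\gamma$ and a lower bound on $\dist(\gamma,\sigma(H))$. The estimates hold for any finite dimensional subspace of the form domain of $H_L$, such as a finite element space, as soon as the corresponding $\eps$ is small. We do not optimize $c$, and we do not consider numerical integration.

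\begin{remark}
The proof in \cite{CEM1} approximates $\Vp$ by Lipschitz functions in the norm of $\mathcal M_{\rm per}$. By scaling, this is impossible for a Coulomb singularity in dimension three. No approximation of the potentials is used below.
\end{remark}

\section{Localization estimates}\label{s:loc}

Let $\fa(u)=\int|\nabla u|^2+\langle V,|u|^2\rangle$ be a form on $\R^d$ or on a torus. Cutoff functions are real, smooth and bounded, with bounded gradient. We have
\begin{equation}\label{ims}
\fa(\chi u)=\re\fa(\chi^2u,u)+\|u\nabla\chi\|^2 .
\end{equation}
Summing over a partition $\sum\chi_i^2=1$ gives the IMS formula $\sum\fa(\chi_iu)=\fa(u)+\sum\|u\nabla\chi_i\|^2$, see \cite{CFKS}.

Assume now that $\fa(u)\ge\|u\|^2$. Write $\|u\|_Q^2=\fa(u)$, and let $Q$ be the form domain, $Q^*$ its dual and $A$ the operator. Then
\begin{equation}\label{mult}
\sum\|\chi_iu\|_Q^2\le4m\|u\|_Q^2\qquad\text{if }\ \sum\chi_i^2\le m\ \text{ and }\ \sum|\nabla\chi_i|^2\le m,
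\end{equation}
as one sees by adding $(2m-\sum\chi_i^2)^{1/2}$ to the family. The form norm need not control $\|\nabla u\|$, but it controls the commutator
$$c_\chi(w,v):=\fa(w,\chi v)-\fa(\chi w,v)=\int\nabla\chi\cdot(v\nabla\bar w-\bar w\nabla v).$$
Indeed, $\fa(e^{it\chi}u)=\fa(u)+itc_\chi(u,u)+t^2\|u\nabla\chi\|^2$ is nonnegative for all real $t$, and $ic_\chi$ is Hermitian. Hence
\begin{equation}\label{comm}
|c_\chi(w,v)|\le2\|\nabla\chi\|_\infty\|w\|_Q\|v\|_Q .
\end{equation}
The spectral theorem also gives, for $|\lambda|\le E$, $\eta\le1$ and $u\ne0$,
\begin{equation}\label{quasi}
\|(A-\lambda)u\|_{Q^*}\le\eta\|u\|\quad\Longrightarrow\quad\dist(\lambda,\sigma(A))\le C_E\,\eta .
\end{equation}

Let $A$ and $A'$ be two such operators, and $\Omega$ an open set identified with a subset of both underlying spaces. For $\tau\le1/2$, we call $A$ and $A'$ \emph{$\tau$-close on $\Omega$} if $|\fa(u)-\fa'(u)|\le\tau\max(\fa(u),\fa'(u))$ on $C_c^\infty(\Omega)$. We call $\chi$ \emph{admissible} if some $\tilde\chi$ supported in $\Omega$, with $|\tilde\chi|\le1$ and $|\nabla\tilde\chi|\le1$, equals one near the support of $\chi$. The operator $D_\chi=A'\chi-\chi A$, from $Q$ to $Q'^*$, then satisfies $\langle w,D_\chi v\rangle=c_\chi(\tilde\chi w,v)+(\fa'-\fa)(\tilde\chi w,\chi v)$. Therefore
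\begin{equation}\label{D}
\|D_\chi v\|_{Q'^*}\le C\big(\|c_\chi(\cdot,v)\|_{Q^*}+\tau\|\chi v\|_Q\big),
\end{equation}
with an absolute constant.

We use two partitions of unity. The first is $\omega_1=\sin(\frac\pi2\zeta_{4\ell})$, $\omega_2=\cos(\frac\pi2\zeta_{4\ell})$. The second, \emph{at scale $r$}, is defined for $r$ large, and $4r\le\ell$ on $\T_L$. Take a maximal $r$-separated set $(y_i)$ of lattice points and normalize the functions $\zeta_{2r}(\cdot-y_i)$ into a partition $\sum\chi_i^2=1$. The balls $\Omega_i=B(y_i,4r)$ have bounded overlap, and $\chi_i$ is admissible in $\Omega_i$ with $\tilde\chi_i=\zeta_{3r}(\cdot-y_i)$.

On $\T_L$, each $\Omega_i$ lies in $B_{6\ell}$ or avoids $\overline{B_\ell}$. So $H_L$ is $(\tau(r)+\tau_L)$-close on $\Omega_i$ to the \emph{model operator} $A_i$, defined as $H$ if $|y_i|\le5r$ and as $H^0$ otherwise.

\begin{lemma}\label{l:def}
(a) For $L\ge1$ and $q\in\R^d$, the form $a^0_{L,q}(u)=\int_{\T_L}|(\nabla+iq)u|^2+\langle\Vp,|u|^2\rangle$ is closable, is at least $2\|u\|^2$, and satisfies
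\begin{equation}\label{lip}
|a^0_{L,q}(u)^{1/2}-a^0_{L,q'}(u)^{1/2}|\le|q-q'|\,\|u\|.
\end{equation}
The associated operators satisfy $\sigma(H^0)=\bigcup_{|q|\le C/L}\sigma(H^0_{L,q})$. In particular $\sigma(H_L^0)\subset\sigma(H^0)$.

(b) For large $L$, the form $a_L$ is closable and $H_L\ge1$.

(c) There are $\nu$ and $C$ such that $a^0(u)$, $a(u)$ and $a_L(u)$ are at most $C\|u\|_{H^\nu}^2$, uniformly for large $L$.
\end{lemma}

\begin{proof}
For the lower bound in (a), test $a^0$ on $e^{iq\cdot x}\zeta_ru$, divide by $\|\zeta_r\|^2$ and let $r\to\infty$. As a function of $q$, the form is then $\|u\|^2|q-q_0|^2+m$ with $m\ge0$, which gives (\ref{lip}). The lower bound in (b) follows from the IMS formula for $(\omega_1,\omega_2)$.

Closability is a local property. If $u_n\to0$ in $L^2$ and $(u_n)$ is Cauchy for the form, then so is $(\chi u_n)$, by (\ref{mult}). It tends to zero in form norm if $\chi$ is supported where the form is $\frac12$-close to a closable one. Small balls give the closability of $a_L^0$, hence of $a^0_{L,q}$ by (\ref{lip}). The pair $(\omega_1,\omega_2)$ gives that of $a_L$.

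By (\ref{lip}), the forms $a^0_{L,q}$ have a common domain and depend continuously on $q$. The formula for $\sigma(H^0)$ is then the Bloch decomposition for the lattice $L\cR$ \cite{RS}.

For (c), use the IMS formula at a fixed large scale. Each piece is bounded by twice a model form on a fixed ball, where the potentials are distributions of finite order.
\end{proof}

Let $(\chi_i)$ be a partition at scale $r$, and let $A_i$ be any operators which are $\tau$-close to $A$ on $\Omega_i$. Put $A'=\bigoplus A_i$ and $Ju=(\chi_iu)_i$. Then $J$ is an $L^2$ isometry, and $J^*:Q'\to Q$ is uniformly bounded because the overlap is bounded. Since $D_{\chi_i}v=D_{\chi_i}\tilde\chi_iv$, the estimates (\ref{mult}), (\ref{comm}) and (\ref{D}) give
\begin{equation}\label{J}
\|A'J-JA\|_{Q\to Q'^*}\le C(r^{-1}+\tau).
\end{equation}

We draw two consequences. First, applying $J$ to approximate eigenvectors and using (\ref{quasi}),
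\begin{equation}\label{first}
\dist\Big(\lambda,\bigcup_i\sigma(A_i)\Big)\le C_E(r^{-1}+\tau)\qquad\text{for }\lambda\in\sigma(A),\ \lambda\le E.
\end{equation}
Bounds of this kind are classical; see \cite{BLW,CCL} for recent quantitative versions. Second, for $E<E'$,
\begin{equation}\label{syl}
\|1_{>E'}(A')\,J\,1_{\le E}(A)\|_{L^2\to Q'}\le C_{E,E'}\|A'J-JA\|_{Q\to Q'^*}.
\end{equation}
Indeed, the operator $Y$ on the left satisfies $Y=A'^{-1}YA+A'^{-1}1_{>E'}(A')(A'J-JA)1_{\le E}(A)$, and the first term has norm at most $E/E'$ times that of $Y$. The same proof applies when $A'=A$ and $J$ is a single cutoff.

\begin{proposition}\label{p:first}
We have $\sigma(H^0)\subset\sigma(H)$. For every $E$ and for large $L$, each point $\lambda\le E$ of one of the sets $\sigma(H)$, $\sigma(H_L)$ lies within $C_E(L^{-1}+\tau_L)$ of the other.
\end{proposition}

\begin{proof}
Use (\ref{first}) with $r=\ell/4$. For $A=H^0$, move each $\Omega_i$ into $B_{6\ell}\setminus\overline{B_\ell}$ by a lattice translation, and take all $A_i$ equal to $H$, or all equal to $H_L$. This compares $\sigma(H^0)$ with both spectra, and $L\to\infty$ gives $\sigma(H^0)\subset\sigma(H)$. If $A$ is one of $H$, $H_L$, take for $A_i$ the other one when $\Omega_i\subset B_{6\ell}$, and $H^0$ otherwise.
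\end{proof}

\begin{proposition}\label{p:compact}
Let $E<\Sigma$, $A\in\{H,H^0\}$ and $\chi\in C_c^\infty(\R^d)$. Then $\chi1_{\le E}(A)$ is compact from $L^2$ to $Q$. Moreover, the spectrum of $H$ in $(-\infty,\Sigma)\setminus\sigma(H^0)$ is discrete.
\end{proposition}

\begin{proof}
Translating test sequences to infinity and using (H2), we see that the threshold of $H^0$ is at least $\Sigma$. Let $E<E'<E''<\Sigma$, and let $u_n\rightharpoonup0$ in $\operatorname{Ran}1_{\le E}(A)$ with $\|u_n\|\le1$. By (\ref{comm}) and (\ref{syl}),
$$\fa(\zeta_ru_n)\le E'\|\zeta_ru_n\|^2+Cr^{-2}.$$
By definition of the threshold, $\liminf_n(\fa(\zeta_ru_n)-E''\|\zeta_ru_n\|^2)\ge0$. Hence $\limsup_n\|\zeta_ru_n\|\le C/r$ for all large $r$, so $u_n\to0$ in $L^2_{\rm loc}$. As $Au_n$ is bounded in $L^2$, (\ref{ims}) shows that $\chi u_n\to0$ in $Q$.

If $\lambda<\Sigma$ is in the essential spectrum of $H$, take such a sequence with $\|u_n\|=1$ and $(H-\lambda)u_n\to0$. Then $\|(1-\zeta_r)u_n\|\to1$. Applying (\ref{D}) and (\ref{quasi}) to $(1-\zeta_r)u_n$ gives $\dist(\lambda,\sigma(H^0))\le C(r^{-1}+\tau(r/2))$. Thus $\lambda\in\sigma(H^0)$.
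\end{proof}

\section{Error estimates below the threshold}\label{s:rates}

We first deal with the discretization. Let $\lambda_k(\cdot)$ denote the min-max values.

\begin{lemma}\label{l:ritz}
We have $\eps_{L,N}\to0$, and $\eps_{L,N}\le C(L/N)^2$ in the setting of \cite{CEM1}. If $\eps_{L,N}\le1/2$, then $1_{\le E_*}(H_L)$ has finite rank and
\begin{equation}\label{ritz}
0\le\lambda_k(H_{L,N})-\lambda_k(H_L)\le2E_*\eps_{L,N}\qquad\text{whenever }\lambda_k(H_L)\le E_*.
\end{equation}
\end{lemma}

\begin{proof}
Fix $E'\in(E_*,\Sigma)$. Take the partition at scale $r$ on $\T_L$ with its model operators $A_i$, and put $\eta=r^{-1}+\tau(r)+\tau_L$. Let $u\in\operatorname{Ran}1_{\le E_*}(H_L)$ with $a_L(u)\le1$. By (\ref{J}) and (\ref{syl}),
$$\Big\|u-\sum_i\chi_i\,\tilde\chi_i1_{\le E'}(A_i)\,\chi_iu\Big\|_Q\le C\eta .$$
The operators $\tilde\chi_i1_{\le E'}(A_i)$ are compact by Proposition~\ref{p:compact}. Up to lattice translations, they belong to a finite set independent of $L$. We approximate them within $1/r$, in the norm from $L^2$ to the form domain, by finite rank operators $F_i$ with values in $C_c^\infty$.

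Then $v=\sum\chi_iF_i\chi_iu$ satisfies $\|u-v\|_Q\le C\eta$ and $\|v\|_{H^{\nu+1}}\le C_r$. Truncating the Fourier series of $v$ and using Lemma~\ref{l:def}(c), we get
$$\eps_{L,N}^{1/2}\le C\eta+C_rL/N.$$
Since $r$ is arbitrary, $\eps_{L,N}\to0$. In the setting of \cite{CEM1}, the form norm is equivalent to the $H^1$ norm and $\|\Delta u\|\le\|H_Lu\|+C\|u\|_{H^1}\le C$. Fourier truncation then gives $\eps_{L,N}\le C(L/N)^2$.

The rest is a known property of the Ritz method \cite{KO}, whose proof we recall. The $a_L$-orthogonal projector $P$ on $X_{L,N}$ is injective on $\operatorname{Ran}1_{\le E_*}(H_L)$, so this space has finite dimension. Let $P_k$ be the projector on the first $k$ eigenvectors, let $u\in\operatorname{Ran}P_k$, and put $v=Pu$. Then $\|v\|_Q^2\ge(1-\eps_{L,N})\|u\|_Q^2$ and $\|P_kv\|_Q\|u\|_Q\ge a_L(v,u)=\|v\|_Q^2$. Hence
$$\lambda_k(H_L)\|v\|^2\ge\|P_kv\|_Q^2\ge(1-\eps_{L,N})\|v\|_Q^2,$$
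and the min-max principle gives (\ref{ritz}).
\end{proof}

To improve on the rate $L^{-1}$ of Proposition~\ref{p:first}, we use a form of the IMS formula which is valid inside a gap.

\begin{lemma}\label{l:res}
Let $A,A'$ be $\tau$-close on $\Omega$ and let $\chi$ be admissible. Suppose that $T=(A-\gamma)^{-1}$ and $T'=(A'-\gamma)^{-1}$ exist. For $u\in L^2$ and $v=Tu$,
$$\big|\langle\chi u,T'\chi u\rangle-\re\langle\chi^2u,Tu\rangle\big|\le C\big(\|v\nabla\chi\|^2+\|c_\chi(\cdot,v)\|_{Q^*}^2+\tau\|\chi v\|_Q^2\big),$$
where $C$ depends only on $\gamma$ and $\|T'\|$.
\end{lemma}

\begin{proof}
We have $\chi u=(A'-\gamma)\chi v-D_\chi v$. Expanding,
$$\langle\chi u,T'\chi u\rangle=\re\langle\chi^2u,v\rangle-\re\langle\chi v,D_\chi v\rangle+\langle D_\chi v,T'D_\chi v\rangle.$$
By (\ref{ims}), $\re\langle\chi v,D_\chi v\rangle=\|v\nabla\chi\|^2+(\fa'-\fa)(\chi v)$. As $T'$ is bounded from $Q'^*$ to $Q'$, we conclude with (\ref{D}).
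\end{proof}

Fix $\alpha,\beta,\gamma$ as in Theorem~\ref{t:rates}. By Proposition~\ref{p:first}, $\gamma$ stays at a fixed distance from $\sigma(H_L)$ for large $L$. Put
$$\eta_L=L^{-2}+\tau_L,\qquad\mu_0=(\beta-\gamma)^{-1},\qquad s_j(A)=(\lambda_j^+(A)-\gamma)^{-1}-\mu_0\ge0.$$

\begin{proposition}\label{p:gap}
There are $C_0,C,c>0$ with the following property. Let $\{A,A'\}=\{H,H_L\}$ with $L$ large. If $s:=s_j(A)\ge C_0\eta_L$, then $s_j(A')\ge s-CL^{-2}e^{-cL\sqrt s}$.
\end{proposition}

\begin{proof}
Let $A^0$ be $H^0$ if $A=H$, and $H^0_L$ if $A=H_L$. Let $T,T',T^0$ be the resolvents of $A,A',A^0$ at $\gamma$. Lemma~\ref{l:def}(a) gives $T^0\le\mu_0$. Let $\cE$ be the span of the eigenvectors of $A$ for $\lambda_1^+(A),\dots,\lambda_j^+(A)$. It is invariant under $A$ and $T$, both are bounded on it uniformly in $j$, and $T\ge\mu_0+s$ on it.

We first prove an estimate of Agmon type \cite{Ag} on the whole of $\cE$, with the square root dependence on the distance to the edge known from \cite{BCH}. Let $\kappa=c_1\sqrt s$, with $c_1$ small, so that $\kappa\le1$. Choose a smooth $\phi\ge0$ with $|\nabla\phi|\le\kappa$, equal to $0$ on $B_{2\ell}$ and to $\Phi=\kappa\ell/2$ outside $B_{3\ell}$. Put
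$$g=e^\phi-1,\qquad m=\max\{\|gu\|:u\in\cE,\ \|u\|=1\}.$$
For $v\in\cE$ we have $Av\in\cE$, so (\ref{ims}) gives
\begin{equation}\label{weight}
\|e^\phi v\|_Q^2=\re\langle e^\phi v,e^\phi Av\rangle+\|e^\phi v\nabla\phi\|^2\le C(1+m)^2\|v\|^2 .
\end{equation}
Also $c_g(w,v)=c_\phi(w,e^\phi v)+\int|\nabla\phi|^2\bar w\,e^\phi v$, so that $\|c_g(\cdot,v)\|_{Q^*}\le C\kappa\|e^\phi v\|_Q$.

Let $u$ be a maximizer in the definition of $m$. The orthogonal projection of $g^2u$ on $\cE$ is $m^2u$. Hence $\langle g^2u,Tu\rangle=m^2\langle u,Tu\rangle\ge(\mu_0+s)m^2$, whereas $\langle gu,T^0gu\rangle\le\mu_0m^2$. The operators $A$ and $A^0$ are $\tau_L$-close outside $\overline{B_\ell}$. Lemma~\ref{l:res} with $\chi=g$, together with (\ref{weight}), therefore yields
$$sm^2\le C(\kappa^2+\tau_L)(1+m)^2\le\tfrac s4(1+m)^2,$$
provided $c_1$ is small and $C_0$ is large. Thus $m\le1$.

Now let $u\in\cE$ be any unit vector, and $v=Tu$. Near the support of $\omega_2$, which contains those of $\nabla\omega_1$ and $\nabla\omega_2$, we have $\phi=\Phi$. So (\ref{comm}) and (\ref{weight}) give
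$$\|v\nabla\omega_i\|+\|c_{\omega_i}(\cdot,v)\|_{Q^*}\le CL^{-1}e^{-\Phi},\qquad\|\omega_2u\|+\|\omega_2v\|_Q\le Ce^{-\Phi}.$$
Apply Lemma~\ref{l:res} to $\omega_1$ and the pair $A,A'$, which coincide on $B_{6\ell}$. Apply it also to $\omega_2$ and the pair $A,A^0$. Adding the results,
$$\mu_0+s\le\langle u,Tu\rangle\le\langle\omega_1u,T'\omega_1u\rangle+\mu_0\|\omega_2u\|^2+C\eta_Le^{-2\Phi}.$$
For large $C_0$, $\Phi$ is large and $\|\omega_1u\|^2\ge1/2$. Hence the quadratic form of $T'$ is at least $\mu_0+s-C\eta_Le^{-2\Phi}$ on the unit sphere of the $j$-dimensional space $\omega_1\cE$. The max-min principle gives $s_j(A')\ge s-C\eta_Le^{-2\Phi}$. Finally,
$$\eta_Le^{-2\Phi}\le C_0^{-1}se^{-c_1\ell\sqrt s}\le CL^{-2}e^{-cL\sqrt s}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates}]
Statement (ii) follows from Proposition~\ref{p:first} and (\ref{ritz}).

For (iii), let $s=s_j(H)$ and $s'=s_j(H_L)$. Note that $s$ is comparable to $\delta_j^+$, and that $|\lambda_j^+(H_L)-\lambda_j^+(H)|\le C|s-s'|$. If $\max(s,s')\ge C_0\eta_L$, we apply Proposition~\ref{p:gap} to the operator with the larger value and get
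\begin{equation}\label{ss}
|s-s'|\le CL^{-2}e^{-cL\sqrt s}.
\end{equation}
Otherwise $|s-s'|\le C_0\eta_L$. If in this second case $s\ge2C_0\tau_L$, then $s\le2C_0L^{-2}$ and $\tau_L\le L^{-2}$, so (\ref{ss}) holds again. This proves (iii) for $\lambda_j^+(H_L)$. For $\lambda_j^-$, replace the resolvents by their opposites and $\mu_0$ by $(\gamma-\alpha)^{-1}$. By (\ref{ritz}), $H_L$ and $H_{L,N}$ have the same number of eigenvalues below $\gamma$ once $\eps_{L,N}$ is small. The labels therefore match, and (\ref{ritz}) completes the proof of (iii).

For (i), we claim that $(0,E_*)\setminus\sigma(H^0)$ has finitely many components. Take $E'\in(E_*,\Sigma)$. Lemma~\ref{l:ritz}, applied with $W=0$ and $E'$, shows that $1_{\le E'}(H_L^0)$ has finite rank for large $L$. For such an $L$, large enough, (\ref{lip}) shows that only finitely many of the continuous functions $q\mapsto\lambda_k(H^0_{L,q})$, $|q|\le C/L$, take a value $\le E_*$. The claim follows from Lemma~\ref{l:def}(a).

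Apply (iii) to each component. An eigenvalue $\lambda\in[1,E]$ of $H_{L,N}$ lies in $\sigma(H^0)\subset\sigma(H)$, or lies within $C(\eta_L+\eps_{L,N})$ of some $\lambda_j^\pm(H)$. The latter belongs to $\sigma(H)\cup\{0,E_*\}$, and the values $0$ and $E_*$ are excluded when the error is small.
\end{proof}

\section{Spectral pollution above the threshold}\label{s:poll}

We use a standard fact on Schur complements. Let $M$ be a bounded self-adjoint operator on $X\oplus Y$ such that $M$ and its compression $M_X$ are invertible. Let $S=M_Y-M_{YX}M_X^{-1}M_{XY}$ and $Zy=(-M_X^{-1}M_{XY}y,y)$. Then
\begin{equation}\label{schur}
M^{-1}-(M_X^{-1}\oplus0)=ZS^{-1}Z^*,\qquad S^{-1}=\Pi_YM^{-1}\Pi_Y\ \text{ on }Y.
\end{equation}
In particular, $M^{-1}\ge M_X^{-1}\oplus0$ if and only if $S\ge0$.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Let $\lambda\in\sigma(H)$ and $\eta>0$. Choose a normalized $u\in C_c^\infty(\R^d)$ with $\|(H-\lambda)u\|_{Q^*}\le\eta$. For large $L$, the same bound holds for $H_L$ with $C\eta$ in place of $\eta$, by locality and (\ref{mult}). The projection of $u$ on $X_{L,N}$ converges to $u$ in $H^\nu$, hence in form norm. By (\ref{quasi}) applied to $H_{L,N}$, we get $\lambda\in\liminf\sigma(H_{L,N})$.

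Theorem~\ref{t:rates}(i) shows that $\limsup\sigma(H_{L,N})\subset\sigma(H)\cup[\Sigma,\infty)$. The left-hand side is closed. So it remains to prove that any real $\lambda$ outside it satisfies $\lambda\le\Sigma$. For such a $\lambda$, there are $\delta,K_0>0$ such that
$$\dist(\lambda,\sigma(H_{L,N}))\ge\delta\qquad\text{whenever }L\ge K_0\text{ and }k_0N/L\ge K_0.$$
We shall show that the resolvents at $\lambda$ increase with the momentum cutoff, and that this prevents collapse below $\lambda$.

\medskip\noindent\emph{Step 1: the infinite volume limit.}
Let $\cB_K\subset L^2(\R^d)$ be the space of functions with Fourier transform supported in $\overline{B_K}$. By Lemma~\ref{l:def}(c), $a$ and $a^0$ define bounded operators $H_K$ and $H_K^0$ on $\cB_K$. We claim that for $K\ge K_0$, the resolvents $T_K=(H_K-\lambda)^{-1}$ and $T_K^0=(H^0_K-\lambda)^{-1}$ exist and have norm at most $1/\delta$.

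Let $N=\lceil KL/k_0\rceil$ and $\hat f\in C_c^\infty(B_K)$. The periodization $f_L$ of $f$ belongs to $X_{L,N}$, and $\|f_L\|\to\|f\|$. The functions $w_L=(H_{L,N}-\lambda)^{-1}f_L$ are bounded in every Sobolev space of $\T_L$. A subsequence therefore converges, boundedly and in $C^\infty_{\rm loc}$, to some $w\in\cB_K$ with $\|w\|\le\|f\|/\delta$.

For $\hat v\in C_c^\infty(B_K)$, we have $(a_L-\lambda)(v_L,w_L)=\langle v_L,f_L\rangle$. Here $v_L-\zeta_rv$ is small in $H^\nu(\T_L)$ when $r$ and then $L$ are large. By Lemma~\ref{l:def}(c), we may pass to the limit and get $(H_K-\lambda)w=f$. Such $f$ are dense in $\cB_K$ and $H_K$ is self-adjoint, so the claim holds for $T_K$.

Next, $W_K=H_K-H_K^0$ is compact. Indeed, the part due to $\zeta_rW$ is compact by Rellich's theorem, and the norm of the rest tends to zero as $r\to\infty$ by (H2). The operator $H_K^0$ commutes with lattice translations, so it has no discrete spectrum. Weyl's theorem gives $\sigma(H_K^0)\subset\sigma(H_K)$, and the claim follows. We extend $T_K$ and $T_K^0$ by zero to $L^2(\R^d)$.

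\medskip\noindent\emph{Step 2: after enlarging $K_0$, $T_K^0$ is nondecreasing for $K\ge K_0$.}
The Bloch fiber $h_K(q)$ of $H_K^0$ is the restriction of $a^0_{1,q}$ to the planewaves $e_G=|\Gamma|^{-1/2}e^{iG\cdot x}$ with $G\in\cR^*$ and $|q+G|\le K$. For almost every $q$, the numbers $|q+G|$ are distinct, and $\dist(\lambda,\sigma(h_K(q)))\ge\delta$ for all rational $K\ge K_0$, hence for all $K\ge K_0$. As $K$ increases, planewaves are then added one at a time.

Consider the addition of $e_G$ to the space $X$ of the previous ones. Let $h$ be the matrix on $X$, and $p=q+G$. The Schur complement is the number
$$S=|p|^2+\overline V-\lambda-\langle b,(h-\lambda)^{-1}b\rangle,$$
where $\overline V$ is the mean of $\Vp$ and $\langle b,f\rangle=\langle\Vp,\bar e_Gf\rangle=a^0_{1,0}(e_0,e^{-iG\cdot x}f)$ for $f\in X$. Since $a^0_{1,p}(e^{-iG\cdot x}f)=\langle f,hf\rangle$, (\ref{lip}) gives
$$a^0_{1,0}(e^{-iG\cdot x}f)^{1/2}\le(1+|p|)\langle f,hf\rangle^{1/2}.$$
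The domain of $H^0_{1,0}$ is dense in its form domain. So for each $\eta>0$, we have $|a^0_{1,0}(e_0,v)|\le\eta\,a^0_{1,0}(v)^{1/2}+C_\eta\|v\|$ for all $v$. It follows that
$$\|h^{-1/2}b\|\le\eta(1+|p|)+C_\eta,$$
uniformly in $q$. As $(h-\lambda)^{-1}\le(1+|\lambda|/\delta)h^{-1}$, we get $S=|p|^2+o(|p|^2)>0$ for large $|p|$. We conclude by (\ref{schur}).

\medskip\noindent\emph{Step 3: $T_K$ is nondecreasing for $K\ge K_0$.}
Fix $K_1$, let $K_0\le K<K'\le K_1$, and put $Y=\cB_{K'}\ominus\cB_K$. By Step 2 and (\ref{schur}), the Schur complement of $H^0_{K'}-\lambda$ on $Y$ is nonnegative. Its norm is bounded in terms of $K_1$ and $\delta$. Hence $\Pi_YT^0_{K'}\Pi_Y\ge c$ on $Y$, with $c>0$ independent of $K$ and $K'$.

Let $\Xi$ be the Fourier projector on the set $(\{K<|k|\le K'\}+\cR^*)\cap B_{K_1}$, whose measure is $O(K'-K)$. Since $T^0_{K'}$ preserves the Bloch fibers,
$$\Pi_Y(T_{K'}-T^0_{K'})\Pi_Y=-\Pi_YT_{K'}W_{K_1}\Xi\,T^0_{K'}\Pi_Y .$$
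As $W_{K_1}$ is compact, $\|W_{K_1}\Xi\|\to0$ uniformly as $K'-K\to0$. So $\Pi_YT_{K'}\Pi_Y\ge0$ when $K'-K$ is small enough, and then $T_{K'}\ge T_K$ by (\ref{schur}). Subdividing $[K_0,K_1]$ proves the assertion.

\medskip\noindent\emph{Step 4: conclusion.}
For $K\ge K_0$, $u\in\cB_K$ and $f=(H_K-\lambda)u$, Step 3 gives
$$(a-\lambda)(u)=\langle f,T_Kf\rangle\ge\langle f,T_{K_0}f\rangle\ge-\delta^{-1}\sup_{v\in\cB_{K_0},\ \|v\|=1}|(a-\lambda)(v,u)|^2 .$$
The inequality between the outer terms extends to all $u\in H^\nu$ by density. Let $u_n\in C_c^\infty(B_r)$ be normalized and weakly null, with $a(u_n)$ bounded. Then $u_n\rightharpoonup0$ in $Q$. We have $(a-\lambda)(v,u_n)=(a-\lambda)(\zeta_rv,u_n)$, and the functions $\zeta_rv$ form a precompact subset of $H^\nu$, hence of $Q$. The supremum therefore tends to zero, so $\liminf a(u_n)\ge\lambda$. This proves $\lambda\le\Sigma$.
\end{proof}

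Pollution does occur, even for a perturbation of the free Laplacian.

\begin{proposition}\label{p:fail}
Let $d\ge3$ and $\Vp=0$. There is a compactly supported $W$, smooth or bounded away from the origin and lying in $L^p$ for all $1\le p<d/2$, which satisfies (H1)--(H2) and has the following property. The spectrum of $H$ in $(-1,0)$ is discrete, but $\limsup\sigma(H_{L,N})=[-1,\infty)$.
\end{proposition}

\begin{proof}
For $n\ge1$, let $x_n=2^{-n}e_1$, $r_n=2^{-n-3}$ and $D_n=B(x_n,r_n)$. The doubled balls are disjoint. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
$$h=\sum_n2n\,\vartheta(|x-x_n|/r_n),\qquad\cO=\bigcup_nD_n,\qquad W=\Delta h+|\nabla h|^2-1_\cO .$$
For $p<d/2$, $\|W\|_{L^p}^p\le C\sum n^{2p}r_n^{d-2p}<\infty$. With $u=e^hf$ and $\rho=e^{2h}$,
$$a(u)+\|1_\cO u\|^2=\|\nabla u-u\nabla h\|^2=\int\rho|\nabla f|^2 .$$
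Since $\nabla h\in L^2$, the operator $\nabla-\nabla h$ has a densely defined adjoint. So $a$ is closable, and $H\ge-1$.

Let $\theta_n=\zeta_{r_n}(\cdot-x_n)$ and $m_n=\int_{D_n}\rho\ge ce^{4n}r_n^d$. Then
\begin{equation}\label{heavy}
\int\rho|\nabla\theta_n|^2+\int_{\R^d\setminus D_n}\rho\,\theta_n^2\le Cr_n^{d-2}=o(m_n).
\end{equation}
The test functions $m_n^{-1/2}e^h\theta_n$ show that $\Sigma=-1$. By Theorem~\ref{t:exact}, it remains to exclude essential spectrum in $(-1,0)$.

Let $u_k=e^hf_k$ be a singular Weyl sequence for some $\lambda\in(-1,0)$. It is bounded in $Q$, and tends to zero in each $L^2(D_n)$. Let $c_{k,n}$ be the mean of $f_k$ on $B(x_n,r_n/2)$. On $D_n$, the weight $\rho$ is a positive superposition of indicator functions of concentric balls with radii in $[r_n/2,r_n]$. Poincar\'e's inequality on these balls gives
$$\int_{D_n}\rho|f_k-c_{k,n}|^2\le Cr_n^2\int_{D_n}\rho|\nabla f_k|^2 .$$
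In particular $\sum_nm_n|c_{k,n}|^2\le C$.

Put $g_k=\sum_{n>n_0}c_{k,n}\theta_n$, and let $k\to\infty$, then $n_0\to\infty$. By (\ref{heavy}) and the last inequality, $\int\rho|\nabla g_k|^2\to0$ and $\|e^hg_k-1_\cO u_k\|\to0$. From $(a-\lambda)(e^hg_k,u_k)\to0$ we deduce $(1+\lambda)\|1_\cO u_k\|^2\to0$. Then $\lambda=\lim a(u_k)\ge0$, a contradiction.
\end{proof}

\section{Optimality of the rates}\label{s:opt}

In this section $\cR=\Z^d$, so that $\ell=L/16$, and $W_L$ is the periodic extension of $W|_{L\Gamma}$. Lower bounds for $H_L$ carry over to $H_{L,N}$ when $N$ is large.

The square root in Theorem~\ref{t:rates}(iii) is already visible for $d=1$, $\Vp=0$ and $W=-2\kappa\delta_0$. The eigenvalue $-\kappa^2$ becomes $-k^2$, where $k\tanh(kL/2)=\kappa$. For $\kappa L\ge1$, the error $k^2/\cosh^2(kL/2)$ is of order $\kappa^2e^{-\kappa L}$. The other terms are treated in the next statement, where all potentials satisfy the assumptions of \cite{CEM1}.

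\begin{proposition}\label{p:opt}
\begin{enumerate}
\item[(a)] For $d=3$ and $\Vp=0$, there is $W\in C_c^\infty$ such that $\sigma(H)=[0,\infty)$ and $\min\sigma(H_L)\le-cL^{-2}$ for all large $L$. For every $d\ge3$, a smooth $W$ does the same along a sequence of sizes with $\tau_L=O(L^{-4})$. For every $d\ge1$, there is a family of defects, depending on $L$ and tending uniformly to zero, with $\tau_L=0$ and $\min\sigma(H_L)\le\min\sigma(H)-cL^{-2}$.
\item[(b)] Let $d\ge1$, $\Vp=0$, $L_n=100^n$ and $\epsilon_n\downarrow0$ with $\epsilon_nL_n\ge100$. There is a smooth $W$ such that $\sigma(H)=[0,\infty)$, $\tau_{L_n}\le C\epsilon_n^2$ and $\min\sigma(H_{L_n})\le-c\epsilon_n^2$. Convergence can thus be arbitrarily slow.
\item[(c)] For $d\ge1$ and $W=0$, there is a bounded $\Vp$ for which $\eps_{L,N}$ cannot be replaced in Theorem~\ref{t:rates}(i) by $(L/N)^{2+\eta}$, for any $\eta>0$.
\item[(d)] For $d\ge1$ and $W=0$, there are a smooth $\Vp$ and $E$ such that, for all large $L$, some $\lambda\in\sigma(H)$ with $\lambda\le E$ satisfies $\dist(\lambda,\sigma(H_L))\ge c/L$.
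\end{enumerate}
\end{proposition}

For $d\le2$, part (a) shows that $L^{-2}$ is optimal among estimates whose constants are uniform in $W$, as ours are. We make no such claim for a fixed defect in these dimensions.

\begin{proof}[Proof of (a), (b) and (c)]
(a) For $d=3$, we use a zero energy resonance, whose finite-size effects are familiar from the physics literature following \cite{Lu}. Let $\psi>0$ be smooth and equal to $1/|x|$ for $|x|\ge1$, and put $W=\Delta\psi/\psi$. Then $a(u)=\int\psi^2|\nabla(u/\psi)|^2\ge0$. The function $u$ equal to $\psi$ on $B_\ell$ and to $1/\ell$ on the rest of $\T_L$ satisfies $a_L(u)=-4\pi/\ell$ and $\|u\|^2\le CL$.

Next take $0\ne w\in C_c^\infty(B_{1/16}\setminus\{0\})$ with $w\le0$. On $\R^d$, $\min\sigma(-\Delta+tw)=o(t)$ as $t\downarrow0$. On $\T_1$, the constant function shows that this minimum is at most $t\int w$. For small fixed $t$, the family $tL^{-2}w(\cdot/L)$ therefore gives the last assertion, by scaling.

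For $d\ge3$, let $W$ be the sum of these functions over the large $L$ of the form $2^{2^n}$. For small $t$, Hardy's inequality gives $H\ge0$. Along this sequence $\tau_L=O(L^{-4})$, and the constant function gives $\min\sigma(H_L)\le tL^{-2}\int w$.

(b) For $h\in C_c^\infty(B_1)$, put $w=\Delta h+|\nabla h|^2$. Then
$$\int_{x_1<0}w=\int_{x_1=0}\partial_1h+\int_{x_1<0}|\nabla h|^2 .$$
Take $h=-t^{-1}b(t^2x_1,x')$, where $b\in C_c^\infty(B_1)$ and $\int\partial_1b(0,x')\,dx'=1$. The right-hand side is at most $C-t$. Fix $t$ so large that $\|\nabla\zeta\|^2+\int_{x_1<0}w<0$.

Put $x_n=\frac12L_ne_1$ and $W=\sum\epsilon_n^2w(\epsilon_n(\cdot-x_n))$. The supports are disjoint, so $W=\Delta\tilde h+|\nabla\tilde h|^2$ for a smooth $\tilde h$, and $H\ge0$. For $L=L_n$, the earlier bumps lie in $B_\ell$, so $\tau_L\le C\epsilon_n^2$. The boundary of the supercell cuts the $n$-th bump along $\{x_1=L_n/2\}$. The test function $\zeta(\epsilon_n(\cdot-x_n))$ gives the bound on $\min\sigma(H_{L_n})$.

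(c) Let $\Vp=\sum_kv(x_k)$, with $v(x)=t\cos2\pi x+\sum_{n\ge1}n^{-2}\cos(2^{n+1}\pi x)$. For large $t$, the first band is isolated. Its top $\alpha$ is the simple lowest eigenvalue of the fiber $q=(\pi,\dots,\pi)$, with an eigenfunction $u$ of class $C^1$. For no $\eta>0$ is $\Vp$ of class $H^\eta$ on an open set. The equation, near a point where $u\ne0$, then shows that $u\notin H^{2+\eta}$.

Take $L=2m^2$ and $N=mL$. The Galerkin approximation of this fiber is a block of $H_{L,N}$. Its lowest eigenvalue tends to $\alpha$, and exceeds $\alpha$ by at least a constant times the squared $H^1$ distance from $u$ to the Galerkin space. This excess is not $O(m^{-2-\eta})$ for any $\eta>0$, while $L^{-2}=O(m^{-4})$.
\end{proof}

\begin{proof}[Proof of (d)]
For $d=1$, take $\Vp=0$. For $d\ge2$, we construct $\Vp$ and a nonempty set $F$, finite modulo $2\pi\Z^d$, such that
\begin{equation}\label{cone}
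0\in\sigma(H^0_{1,q})\ \text{ for }q\in F,\qquad\dist(q,F)\le C|\lambda|\ \text{ for all small }\lambda\in\sigma(H^0_{1,q}).
\end{equation}
This suffices. A band function through $0$ is then nonconstant, so $\sigma(H^0)$ contains an interval with endpoint $0$. On the other hand, $\sigma(H_L^0)$ is the union of the spectra of the fibers $q\in(2\pi/L)\Z^d$. By (\ref{cone}), it has a bounded number of points in $[-2/L,2/L]$. The pigeonhole principle gives (d).

To obtain (\ref{cone}), we approximate a weighted graph and then tune its weights, following the method of Colin de Verdi\`ere \cite{CdV}. For $d=2$, such cones also arise in the strong binding analysis of \cite{FLW}.

\medskip\noindent\emph{Step 1: approximation of a graph.}
Consider a periodic graph with vertices $(j,R)$, $1\le j\le n$, $R\in\Z^d$. It has finitely many classes of edges $e=(j,j',R)$, joining $(j,0)$ to $(j',R)$. Assume that it can be drawn periodically in $\R^d$ without crossings, which is always possible for $d\ge3$. For parameters $p=(c_e,t_j)$ in a compact set where $c_e>0$, let $S_p(q)$ be the Hermitian matrix of the form
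$$\sum_ec_e|\xi_j-e^{iq\cdot R}\xi_{j'}|^2+\sum_jt_j|\xi_j|^2 .$$

Thicken each vertex, with its half-edges, into a bounded connected open set $U_j+R$, these sets having disjoint closures. Let $U$ be their union. We arrange that the middle of each edge lies in a small cube, a translate of $(-2b,2b)^d$, in which $U$ consists of the two slabs $\{x_1<-b\}$ and $\{x_1>b\}$, one from each end. The cubes have disjoint closures.

Choose smooth periodic functions $\varphi,\psi_e,f_j\ge0$ as follows. We require $\{\varphi>0\}=U$, and $\varphi=1$ on a ball $D_j\subset U_j$ away from the cubes. The function $\psi_e$ is supported in the cubes of $e$, where it equals a function $\psi(x')$ of integral $2b$ for $|x_1|\le3b/2$. The function $f_j$ is the periodization of a function of integral one supported in the concentric half of $D_j$. Put
$$\rho=\varphi+\epsilon\sum_ec_e\psi_e+\epsilon^2,\qquad\Vp=\rho^{-1/2}\Delta\rho^{1/2}+\epsilon\rho^{-1}\sum_jt_jf_j .$$
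Multiplication by $\rho^{1/2}$ identifies the form of $\epsilon^{-1}(H^0_{1,q}-\lambda)$ with
$$\mathcal Q(u)=\epsilon^{-1}\int_\Gamma\rho\,(|\nabla u|^2-\lambda|u|^2)+\sum_jt_j\int_\Gamma f_j|u|^2,\qquad u(\cdot+R)=e^{iq\cdot R}u.$$

Let $\xi_j(u)=\int_{D_j}f_ju$. For small $\epsilon$ and $\lambda=0$, Poincar\'e's inequality on $D_j$ gives
$$\mathcal Q(u)\ge\frac1{2\epsilon}\int_\Gamma\rho|\nabla u|^2-C|\xi(u)|^2.$$
So $\mathcal Q$ is coercive on $\{\xi=0\}$, also when $|\lambda|$ is small depending on $\epsilon$. Its minimum at given $\xi$ defines a Hermitian matrix $S_{\epsilon,p}(q,\lambda)$, smooth in $(q,\lambda)$ and continuous in $p$. This matrix is singular exactly when $\lambda\in\sigma(H^0_{1,q})$, and $S_{\epsilon,p}(-q,\lambda)=\overline{S_{\epsilon,p}(q,\lambda)}$. We claim that
\begin{equation}\label{C1}
S_{\epsilon,p}(\cdot,0)\to S_p\quad\text{in }C^1\text{ as }\epsilon\to0,\ \text{uniformly in }p.
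\end{equation}

For the upper bound, use a Lipschitz function equal to $e^{iq\cdot R}\xi_j$ on $U_j+R$ and affine in $x_1$ between the slabs. For the lower bound, take minimizers along a sequence where $\epsilon\to0$ and $(p,q)$ converges. Their energy is bounded, so they converge to $e^{iq\cdot R}\xi_j$ in $H^1_{\rm loc}(U_j+R)$. In each cube, apply the Cauchy--Schwarz inequality on the segments $|x_1|<b'$, pass to the limit, and let $b'\downarrow b$. This proves uniform convergence.

The minimizer $u$ is bounded by $C|\xi|$ in $L^2(D_j)$, and is harmonic in the outer half of $D_j$. Hence $|u|\le C|\xi|$ on an intermediate sphere. By the maximum principle for the periodic subsolution $|u|^2$, the same bound holds outside these spheres. Choose a smooth $\theta:\R^d\to\R^d$ with $\theta(\cdot+R)=\theta+R$ and $\theta=R$ on $U_j+R$. Where $\nabla\theta\ne0$, we have $\rho\le C\epsilon$. Testing with $e^{\pm ik\cdot\theta}u$ gives
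$$S_{\epsilon,p}(q+k,0)+S_{\epsilon,p}(q-k,0)-2S_{\epsilon,p}(q,0)\le C|k|^2 .$$
Uniformly semiconcave smooth functions which converge uniformly to a smooth limit converge in $C^1$. This proves (\ref{C1}).

\medskip\noindent\emph{Step 2: choice of the graph.}
For $d=2$, take the honeycomb graph, with edges $(1,2,R)$ for $R\in\{0,e_1,e_2\}$ and $c_e=1$. At $t_1=t_2=-3$, the matrix $S_p$ is off-diagonal, with entry $-(1+e^{iq_1}+e^{iq_2})$. This entry vanishes only at $\pm q_*$, where $q_*=(2\pi/3,-2\pi/3)$, and its differential is invertible there. Thus $(t_1,t_2,q)\mapsto S_p(q)$ has a nondegenerate zero at $(-3,-3,q_*)$, as a map into Hermitian $2\times2$ matrices. By (\ref{C1}) and Brouwer's theorem, $S_{\epsilon,p}(q_\epsilon,0)=0$ for some parameters converging to this zero. Put $F=\{\pm q_\epsilon\}+2\pi\Z^2$.

For $d\ge3$, we start from the Wilson--Dirac lattice operator. On the exterior algebra of $\R^d$, let $P$ be the parity and $C_k=(e_k\wedge)-(e_k\wedge)^*$. These real matrices anticommute, with $P^2=-C_k^2=1$. Put
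$$D(q)=\sum_k\big(i\sin q_k\,C_k+(1-\cos q_k)P\big),\qquad M(q)=-m-(d+1)\Big(1+2\sum_k\cos q_k\Big)\mathbf 1,$$
where $\mathbf 1$ has all entries equal to one, and $m$ is so large that $M\le-1$. Then $D(0)=0$, and $D(q)^2\ge c|q|^2$ on $[-\pi,\pi]^d$. The matrix
$$S_*=\frac12\begin{pmatrix}M+D&M-D\\M-D&M+D\end{pmatrix}$$
is unitarily equivalent to $M\oplus D$. Its Fourier coefficients vanish unless $|R|\le1$, and for $|R|\le1$ all their entries are real and negative. So $S_*=S_p$ for a suitable graph and suitable parameters.

Varying the $t_j$ and the weights of the edges with $R=0$ adds to $S_*$ an arbitrary small real symmetric constant matrix. The matrix $S_{\epsilon,p}(0,0)$ is real symmetric. By (\ref{C1}) and Brouwer's theorem, it equals $S_*(0)$ for some parameters converging to those of $S_*$. Put $F=2\pi\Z^d$.

In both cases, $S_{\epsilon,p}(q,0)$ is singular on $F$. For small $\epsilon$, the $C^1$ convergence (\ref{C1}) gives $\|S_{\epsilon,p}(q,0)^{-1}\|\le C/\dist(q,F)$ elsewhere. Fix such an $\epsilon$. Since $S_{\epsilon,p}$ is Lipschitz in $\lambda$, (\ref{cone}) follows.
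\end{proof}

\end{document}
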